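\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\diag}{diag}
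\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}

\title{A counting proof of the BBP transition for\\ sample canonical correlation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider data matrices $\cX=X+AZ$ and $\cY=Y+BZ$, where $X$ and $Y$ are independent high-dimensional noise matrices and $Z$ is a common signal of bounded rank. Ma and Yang proved that the sample canonical correlation coefficients (CCCs) of this model undergo a BBP transition under a fourth moment tail condition. They also obtained convergence rates and an eigenvalue sticking estimate that allow near-critical and near-degenerate signals. We give a short proof of all these results. It rests on one deterministic formula: at suitable levels, the number of sample CCCs above the level equals the number of CCCs of the noise above it plus the number of population CCCs above a corresponding level. The random matrix inputs concern the noise alone and form a proper subset of those used by Ma and Yang.
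\end{abstract}

\section{Introduction}

Canonical correlation analysis, introduced by Hotelling \cite{Hotelling}, describes the dependence between two random vectors in $\R^p$ and $\R^q$ by their \emph{canonical correlation coefficients} (CCCs). Given $n$ observations, one estimates these by the sample CCCs, which are the cosines of the principal angles between the row spaces of the two data matrices. When $p$ and $q$ are proportional to $n$ the estimates are inconsistent, and one would like to know what they reveal about the population.

For independent vectors the picture is well understood. Wachter \cite{Wachter} found the limiting distribution of the squared sample CCCs, which fills an interval $[\lambda_-,\lambda_+]$. The Tracy--Widom law at $\lambda_+$ is due to Johnstone \cite{Johnstone} for Gaussian data and to Han, Pan and Yang \cite{HPY} when all moments exist. F.~Yang \cite{Yang} weakened the moment assumptions and proved eigenvalue rigidity and an anisotropic local law.

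Now suppose that boundedly many squared population CCCs $t_1\ge\dots\ge t_r$ may be nonzero. For Gaussian data, Bao, Hu, Pan and Zhou \cite{BHPZ} found a transition of the type discovered by Baik, Ben Arous and P\'ech\'e \cite{BBP}. If $t_i$ exceeds a threshold $t_c$, it produces an outlier near an explicit location $\theta(t_i)>\lambda_+$, and otherwise it does not. Ma and Yang \cite{MY} extended this to the model $\cX=X+AZ$, $\cY=Y+BZ$ under a fourth moment tail condition, and proved quantitative versions. Later work treats the fluctuations of the outliers \cite{YangCLT}, the canonical variables \cite{BG} and the limit law in the critical window \cite{BGS}. Bykhovskaya and Gorin \cite{BG} also derive the outlier locations in a different way, for Gaussian data or data with four matching moments. As far as we know, \cite{MY} contains the only proof of its results in their full generality.

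That proof characterizes the sample CCCs as the zeros of a determinant, and much of its length goes into deciding how many zeros lie in each region. We compute the counting function directly. Let $\wt N(s)$ and $N(s)$ be the numbers of sample CCCs of $(\cX,\cY)$ and of $(X,Y)$ that exceed $s$. Proposition \ref{prop_count} gives a simple sufficient condition for
\begin{equation}\label{count}
\wt N(s)=N(s)+\#\{i:t_i>t\}.
\end{equation}
Roughly, $s^2$ should be close to $\theta(t)$, the point $s$ should avoid the CCCs of the noise, and $t$ should avoid the $t_i$. Each result of \cite{MY} then follows by choosing a test point on either side of the eigenvalue to be located.
\begin{itemize}
\item For the outliers, the test points lie to the right of the null spectrum. This replaces Rouch\'e's theorem and the grouping of near-degenerate outliers in \cite[Section 4]{MY}.
\item For eigenvalue sticking, they lie in gaps of the null spectrum. This replaces the continuity arguments of \cite[Appendix A]{MY}. It also removes the intermediate model $(X,\cY)$, for which \cite[Appendices A and D]{MY} had to establish local laws, rigidity and delocalization.
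\item Under the fourth moment tail condition, we treat the large entries of the noise as part of the perturbation and use \eqref{count} again. No interpolation or improved moment bound on the resolvent is needed.
\end{itemize}

We use no lemma of \cite{MY}. The only random matrix results that we quote are Lemma \ref{lem_null} and Theorem \ref{thm_local}, both from \cite{Yang}. They are substantial results, but they involve no signal, and \cite{MY} quotes them as well.

Several ideas are borrowed. The linearization is that of \cite{Yang,MY}, up to a rescaling. Counting the eigenvalues of a low rank modification by inertia is classical \cite{Haynsworth,AG}, and Huang \cite{Huang} and Shmalo \cite{Shmalo} have used it to locate outliers of other random matrix models. The comparison of resolvents at $s$ and $s+\ii\eta$, and the division into cases in the sticking estimate, come from \cite{KY,BKYY}. The separation of the large entries goes back to Lee and Yin \cite{LY}. Our contribution is to apply the inertia identity also to the deterministic limit of the resolvent, where it produces exactly the population CCC problem, and to use the resulting formula inside the null spectrum as well as outside it.

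We write $x\lesssim y$ or $x=\OO(y)$ if $|x|\le Cy$ with $C$ independent of $n$, and $x\sim y$ if $x\lesssim y\lesssim x$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $\nu_+(M)$ and $\nu_-(M)$ are the numbers of positive and negative eigenvalues of a real symmetric matrix $M$. Throughout, $n$ is sufficiently large.

\section{The model and main results}

\subsection{The model}

Let $X$, $Y$, $Z$ be independent real random matrices of sizes $p\times n$, $q\times n$, $r\times n$. Let $A\in\R^{p\times r}$ and $B\in\R^{q\times r}$ be deterministic, and set
\[
\cX:=X+AZ,\qquad \cY:=Y+BZ.
\]
CCCs do not change when either data matrix is multiplied on the left by an invertible matrix, so this model also covers noise with arbitrary positive definite covariance matrices. The following assumption is always in force.

\begin{assumption}\label{assm_dim}
The ratios $c_1:=p/n$ and $c_2:=q/n$ converge, and for a constant $\tau>0$,
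\[
\tau\le c_2\le c_1,\qquad c_1+c_2\le 1-\tau,\qquad 1\le r\le\tau^{-1},\qquad \|A\|,\|B\|\le\tau^{-1}.
\]
\end{assumption}

The sample CCCs $1\ge\wt\rho_1\ge\dots\ge\wt\rho_q\ge0$ are the singular values of
\[
(\cX\cX^\top)^{-1/2}\cX\cY^\top(\cY\cY^\top)^{-1/2}.
\]
The null CCCs $\rho_1\ge\dots\ge\rho_q$ are defined in the same way from $(X,Y)$. These definitions require full row rank, which is part of each assertion below. We put
\[
\wt\lambda_i:=\wt\rho_i^{\,2},\qquad \lambda_i:=\rho_i^2,\qquad \wt N(s):=\#\{i:\wt\rho_i>s\},\qquad N(s):=\#\{i:\rho_i>s\}.
\]
The population CCCs $\sqrt{t_1}\ge\sqrt{t_2}\ge\cdots$ are the singular values of $\Sigma_{xx}^{-1/2}\Sigma_{xy}\Sigma_{yy}^{-1/2}$, where
\[
\Sigma_{xx}:=I+AA^\top,\qquad \Sigma_{yy}:=I+BB^\top,\qquad \Sigma_{xy}:=AB^\top.
\]
Thus $t_i=0$ for $i>r$, and $t_1\le\|A\|^2/(1+\|A\|^2)$ is bounded away from $1$.

\subsection{Preliminaries}

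Let $d:=(1-c_1)(1-c_2)$, and define
\begin{gather*}
t_c:=\sqrt{c_1c_2/d},\qquad \lambda_\pm:=\Big(\sqrt{c_1(1-c_2)}\pm\sqrt{c_2(1-c_1)}\Big)^2,\\
\theta(t):=t^{-1}\big(c_1+(1-c_1)t\big)\big(c_2+(1-c_2)t\big).
\end{gather*}
The threshold $t_c$ is bounded away from $0$ and $1$. Expanding the products gives
\begin{equation}\label{theta}
\theta(t)-\lambda_\pm=d\,(t\mp t_c)^2/t.
\end{equation}
So $\theta$ increases from $\lambda_+$ to $1$ on $[t_c,1]$, and $\theta'(t)\sim t-t_c$ there.

The Wachter law has density $\sqrt{(\lambda_+-x)(x-\lambda_-)}/(2\pi c_2x(1-x))$ on $[\lambda_-,\lambda_+]$. Let $\gamma_i$ be the point of this interval with mass $(i-1)/q$ to its right. For fixed $\delta>0$ and $i\le(1-\delta)q$, the form of the density gives
\begin{equation}\label{spacing}
\gamma_i\sim1,\qquad \lambda_+-\gamma_i\lesssim(i/n)^{2/3},\qquad \gamma_i-\gamma_{i+1}\sim\ell_i:=i^{-1/3}n^{-2/3}.
\end{equation}

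\begin{definition}
An event holds \emph{with high probability} if its complement has probability $\OO(n^{-D})$ for every fixed $D>0$. We write $\xi\prec\xi'$ if, for every fixed $\e>0$, we have $|\xi|\le n^\e\xi'$ with high probability. Both notions are uniform in all parameters that are not declared fixed.
\end{definition}

\begin{assumption}\label{assm_supp}
There are a constant $c_0>0$ and deterministic $\phi_n,\psi_n\in[n^{-1/2},n^{-c_0}]$ with the following properties.
\begin{itemize}
\item[(i)] The entries of $X$ and $Y$ are independent, and each entry $x$ satisfies
\[
|\E x|\le n^{-2-\tau},\quad |\E x^2-n^{-1}|\le n^{-2-\tau},\quad \E|x|^3\lesssim n^{-3/2},\quad \E x^4\prec n^{-2},\quad |x|\prec\phi_n.
\]
\item[(ii)] $\|ZZ^\top-I_r\|\prec\psi_n$.
\end{itemize}
\end{assumption}

\begin{remark}
In \cite{MY} the entries of $Z$ are independent and of size at most $\psi_n$, and (ii) is deduced from this. Indeed, suppose that they are independent, with $|z_{ij}|\le L\le1$ and $\E z_{ij}^2\le2/n$. Each entry of $ZZ^\top$ is then a sum of independent terms bounded by $L^2$, with total variance at most $2L^2$. Bernstein's inequality gives
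\begin{equation}\label{bernstein}
\|ZZ^\top-\E ZZ^\top\|\prec L.
\end{equation}
Hence (ii) holds provided that, for every small $\e>0$, truncation at $n^\e\psi_n$ leaves $\E ZZ^\top=I_r+\OO(n^\e\psi_n)$. This proviso is implicit in \cite{MY} and cannot be omitted. Read literally, \cite[Assumption 2.1]{MY} permits a relative error $n^{-\tau}$ in the variances of $Z$. Such an error can act as a rescaling of $A$ and $B$ and move an outlier by order $n^{-\tau}$, so it has to be included in $\psi_n$. This point does not affect Corollary \ref{cor_moment} or Theorem \ref{thm_tail}.
\end{remark}

We need the following facts about the noise.

\begin{lemma}[{\cite[Theorem 2.5 and Lemma 3.3]{Yang}}]\label{lem_null}
Suppose Assumption \ref{assm_supp}\,(i) holds. There is a constant $c>0$ such that
\begin{equation}\label{smin}
XX^\top\ge cI\quad\text{and}\quad YY^\top\ge cI\quad\text{with high probability}.
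\end{equation}
For fixed $\delta>0$,
\begin{equation}\label{rigidity}
|\lambda_i-\gamma_i|\prec\ell_i,\qquad 1\le i\le(1-\delta)q.
\end{equation}
For fixed $k$, with $c_{TW}:=\big[\lambda_+^2(1-\lambda_+)^2/\sqrt{c_1c_2d}\,\big]^{1/3}$, we have the weak convergence
\begin{equation}\label{TWnull}
\big(n^{2/3}(\lambda_i-\lambda_+)/c_{TW}\big)_{1\le i\le k}\Rightarrow\mathrm{TW}^{(k)}.
\end{equation}
Here $\mathrm{TW}^{(k)}$ is the limit law of $(n^{2/3}(\lambda_i^{GOE}-2))_{1\le i\le k}$, where the $\lambda_i^{GOE}$ are the largest eigenvalues of an $n\times n$ GOE matrix with off-diagonal variance $1/n$.
\end{lemma}

The distribution function of $\mathrm{TW}^{(k)}$ is continuous, so weak convergence to it is equivalent to convergence of the joint distribution functions at every point.

\subsection{The main results}

Define
\begin{gather*}
\chi_n:=\phi_n+\psi_n,\qquad \Delta_i:=\max\{t_i-t_c,0\},\qquad \theta_i:=\theta(t_c+\Delta_i),\\
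r_+:=\#\{i:\Delta_i\ge n^{-1/3}+\chi_n\},\qquad \alpha_+:=\min_{1\le i\le r}|t_i-t_c|.
\end{gather*}
The four statements below correspond to Theorem 2.9, Theorem 2.11, Corollary 2.13 and Theorem 2.14 of \cite{MY}. The first locates the largest eigenvalues.

\begin{theorem}\label{thm_main}
Suppose Assumption \ref{assm_supp} holds. For every fixed $i\ge1$,
\begin{equation}\label{unified}
|\wt\lambda_i-\theta_i|\prec\chi_n\Delta_i+n^{-1/2}\Delta_i^{1/2}+\chi_n^2+n^{-2/3}.
\end{equation}
If $i\le r_+$, then
\begin{equation}\label{outlier}
|\wt\lambda_i-\theta_i|\prec\chi_n\Delta_i+n^{-1/2}\Delta_i^{1/2}.
\end{equation}
If $i>r_+$, then for every fixed $\e>0$, with high probability,
\begin{equation}\label{edge}
-n^{-2/3+\e}<\wt\lambda_i-\lambda_+\le n^\e(\phi_n^2+\psi_n^2+n^{-2/3}).
\end{equation}
\end{theorem}

The second compares the remaining eigenvalues with those of the noise.

\begin{theorem}\label{thm_stick}
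Suppose Assumption \ref{assm_supp} holds and $\alpha_+\ge n^{\e_0}\chi_n$ for a constant $\e_0>0$. Then for fixed $\delta>0$,
\[
|\wt\lambda_{i+r_+}-\lambda_i|\prec(n\alpha_+)^{-1},\qquad 1\le i\le(1-\delta)q.
\]
\end{theorem}

Truncation turns these into results under moment conditions.

\begin{corollary}\label{cor_moment}
Let the entries of $X$, $Y$, $Z$ be independent, with mean $0$ and variance $1/n$. Suppose that $\E|\sqrt n x_{ij}|^{\kappa}$, $\E|\sqrt n y_{ij}|^{\kappa}$ and $\E|\sqrt n z_{ij}|^{\kappa'}$ are uniformly bounded for constants $\kappa>4$ and $\kappa'>2$. Set $\phi_n:=n^{-1/2+2/\kappa}$ and $\psi_n:=n^{-1/2+1/\kappa'}$. Then for $i\le r_+$ and fixed $\e>0$,
\[
\P\Big(|\wt\lambda_i-\theta_i|\le n^\e\big(\chi_n\Delta_i+n^{-1/2}\Delta_i^{1/2}\big)\Big)\to1.
\]
If also $\alpha_+\ge n^{\e_0}(\chi_n+n^{-1/3})$ for a constant $\e_0>0$, then for every fixed $k$,
\begin{equation}\label{TW}
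\big(n^{2/3}(\wt\lambda_{i+r_+}-\lambda_+)/c_{TW}\big)_{1\le i\le k}\Rightarrow\mathrm{TW}^{(k)}.
\end{equation}
\end{corollary}

For identically distributed entries, slightly less than a fourth moment suffices.

\begin{theorem}\label{thm_tail}
Let the entries of $\sqrt nX$, $\sqrt nY$, $\sqrt nZ$ be independent copies of fixed random variables $\hat x$, $\hat y$, $\hat z$, respectively, each with mean $0$ and variance $1$. Suppose that
\begin{equation}\label{tail}
\lim_{u\to\infty}u^4\big[\P(|\hat x|\ge u)+\P(|\hat y|\ge u)\big]=0
\end{equation}
and $\liminf_n\alpha_+>0$. Let $r_+$ now denote $\#\{i:t_i>t_c\}$. Then $\wt\lambda_i-\theta_i\to0$ in probability for $i\le r_+$, and \eqref{TW} holds for every fixed $k$.
\end{theorem}

Section \ref{sec_count} establishes the counting formula, and Section \ref{sec_main} derives Theorem \ref{thm_main} from it. The other three statements are proved in Appendices \ref{sec_stick}--\ref{sec_tail}.

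\section{Linearization method and the counting formula}\label{sec_count}

\subsection{The linearization}

We use two facts from linear algebra. First, let $D$ and $Q$ be symmetric with $Q$ invertible, and put
\[
\mathcal M:=\begin{pmatrix}-D&F\\F^\top&Q^{-1}\end{pmatrix},\qquad T:=D+FQF^\top.
\]
Block elimination shows that $\mathcal M$ is congruent to $\diag(-T,Q^{-1})$. So $\mathcal M$ is invertible exactly when $T$ is, and then
\begin{equation}\label{blockinv}
\mathcal M^{-1}=\begin{pmatrix}0&0\\0&Q\end{pmatrix}-\begin{pmatrix}I\\-QF^\top\end{pmatrix}T^{-1}\begin{pmatrix}I&-FQ\end{pmatrix}.
\end{equation}
For real matrices, Sylvester's law of inertia gives
\begin{equation}\label{blockin}
\nu_+(\mathcal M)=\nu_+(Q)+\nu_-(T).
\end{equation}
Second, let $S_1$ and $S_2$ be positive definite of sizes $p$ and $q$, and put $C:=S_1^{-1/2}S_{12}S_2^{-1/2}$. Then
\begin{equation}\label{pencil}
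\begin{pmatrix}wS_1&S_{12}\\S_{12}^\top&wS_2\end{pmatrix}=\diag(S_1,S_2)^{1/2}\begin{pmatrix}wI_p&C\\C^\top&wI_q\end{pmatrix}\diag(S_1,S_2)^{1/2}.
\end{equation}
The middle factor has eigenvalues $w\pm\sigma$, where $\sigma$ runs over the $q$ singular values of $C$, together with $p-q$ copies of $w$.

Now suppose that $X$ and $Y$ have full row rank, and define
\[
J_k:=\begin{pmatrix}0&I_k\\I_k&0\end{pmatrix},\qquad W:=\begin{pmatrix}X&0\\0&Y\end{pmatrix},\qquad H(w):=\begin{pmatrix}0&W\\W^\top&(w+J_n)^{-1}\end{pmatrix}.
\]
The resolvent is $G(w):=H(w)^{-1}$. Here $T=W(w+J_n)W^\top$ has the form \eqref{pencil}, with singular values $\rho_i$. By \eqref{blockinv}, $G$ is a rational function of $w$ with real coefficients, and its poles lie in $\{0,\pm\rho_1,\dots,\pm\rho_q\}$. By \eqref{blockin},
\begin{equation}\label{inertiaH}
\nu_+(H(s))=n+N(s),\qquad 0<s<1.
\end{equation}

We call $s\in(0,1)$ \emph{$\eta$-separated} if its distance from $\{0,\rho_1,\dots,\rho_q\}$ is at least $\eta$. At such points, estimates on $G$ pass to the real axis at no cost.

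\begin{lemma}\label{lem_real}
Let $w=s+\ii\eta$ with $s,\eta\in(0,1)$.
\begin{itemize}
\item[(i)] If $s$ is $\eta$-separated, then for every real matrix $V$ and real symmetric matrix $P$,
\[
\|V^\top(G(s)-P)V\|\le2\,\|V^\top(G(w)-P)V\|.
\]
\item[(ii)] If $WW^\top\ge cI$ for a constant $c>0$, then $\|G(w)v\|^2\lesssim\|v\|^2+\eta^{-1}\im v^\top G(w)v$ for every real vector $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be real and $f(w):=v^\top G(w)v$. Write $g:=G(w)v=(g_1,g_2)$ according to the blocks of $H$, and put $y:=(w+J_n)^{-1}g_2$. Since $v=Hg$, for every $w$ with $\eta=\im w>0$ we have
\begin{equation}\label{ward}
\im f(w)=-\im g^*Hg=-\im g_2^*y=\eta\|y\|^2\ge0.
\end{equation}
Part (ii) follows, because $\|g_2\|\le3\|y\|$ and $W^\top g_1+y$ is the second block of $v$.

By \eqref{ward}, the real rational function $f$ has nonnegative imaginary part in the upper half-plane. It therefore has the form
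\[
f(w)=\alpha+\beta w+\sum_j\frac{\beta_j}{x_j-w},\qquad \alpha\in\R,\quad\beta,\beta_j\ge0,
\]
where the $x_j$ are its poles. If $s$ is $\eta$-separated, then $|x_j-s|\ge\eta$ for all $j$, so
\[
|f(s)-\re f(w)|\le\sum_j\frac{\beta_j\eta^2}{|x_j-s|\,|x_j-w|^2}\le\im f(w).
\]
As $v^\top Pv$ is real, this gives $|f(s)-v^\top Pv|\le2|f(w)-v^\top Pv|$. Take $v=Vu$ and maximize over real unit vectors $u$ to get (i).
\end{proof}

\subsection{The local law}

For $w$ in the first quadrant put $z:=w^2$ and $\varsigma(w):=\sqrt{(z-\lambda_-)(z-\lambda_+)}$. We take the branch that is analytic for $\im z>0$ and positive for $z>\lambda_+$. Define
\[
a:=\frac{(1-2c_1)z+c_1-c_2+\varsigma}{2w},\quad b:=\frac{(1-2c_2)z+c_2-c_1+\varsigma}{2w},\quad h:=\frac{2-c_1-c_2-z+\varsigma}{2},
\]
and
\begin{equation}\label{Pi}
\Pi(w):=\begin{pmatrix}-D^{-1}&0\\0&Q\end{pmatrix},\qquad D:=\begin{pmatrix}aI_p&0\\0&bI_q\end{pmatrix},\qquad Q:=\begin{pmatrix}aI_n&hI_n\\hI_n&bI_n\end{pmatrix}.
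\end{equation}
The Stieltjes transform of the Wachter law is $m_c(z)=-(1-c_2)/(wb)$.

\begin{theorem}[{\cite[Theorem 2.13]{Yang}}]\label{thm_local}
Suppose Assumption \ref{assm_supp}\,(i) holds and fix $\e>0$. For $\e\le\re z\le1$, $n^{-1+\e}\le\im z\le1$ and deterministic real unit vectors $u,v$,
\[
|u^\top(G(w)-\Pi(w))v|\prec\phi_n+\sqrt{\frac{\im m_c(z)}{n\im z}}+\frac1{n\im z}.
\]
\end{theorem}

In \cite{Yang} this is stated for $SG(w)S$ and $S\Pi(w)S$, where $S=\diag(w^{-1/2}I_{p+q},w^{1/2}I_{2n})$. The functions called $m_{3c}$, $m_{4c}$, $h$ there are our $wa$, $wb$, $wh$, and $m_{1c}/c_1=-1/m_{3c}$, $m_{2c}/c_2=-1/m_{4c}$. Our rescaling is chosen so that \eqref{ward} holds.

For $t\in[t_c,1)$ set $s_t:=\sqrt{\theta(t)}$ and $\Pi_t:=\Pi(s_t)$. By \eqref{theta}, $\varsigma(s_t)=d(t^2-t_c^2)/t$. Substituting this, we find that at $w=s_t$,
\[
h=d\Big(1-\frac{t_c^2}{t}\Big),\qquad a=\frac{c_1+(1-c_1)t}{s_t}\,h,\qquad b=\frac{c_2+(1-c_2)t}{s_t}\,h.
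\]
In particular $\Pi_t$ is real and bounded, and at $w=s_t$,
\begin{equation}\label{abh}
a,b,h\ \text{are positive and of order }1,\qquad ab=th^2.
\end{equation}
We use the local law only in the following form.

\begin{lemma}\label{lem_local}
Suppose Assumption \ref{assm_supp}\,(i) holds and fix $\e>0$. Let $t\in[t_c,1)$ and $w=s+\ii\eta$ be deterministic, with $0<s<1$, $\eta\ge n^{-1+\e}$ and $|w-s_t|\le n^{-\e}$. For deterministic real unit vectors $u,v$,
\[
|u^\top(G(w)-\Pi_t)v|\prec\phi_n+\frac1{n\eta}+\zeta,\qquad \zeta:=\frac{|w-s_t|}{|w-s_t|^{1/2}+t-t_c}.
\]
\end{lemma}

\begin{proof}
We have $\re\varsigma(w)\ge0$ and $0\le\varsigma(s_t)\sim t-t_c$. Hence $|\varsigma(w)+\varsigma(s_t)|$ is at least as large as both $|\varsigma(w)-\varsigma(s_t)|$ and $\varsigma(s_t)$. Since $|\varsigma(w)^2-\varsigma(s_t)^2|\lesssim|w-s_t|$, we get $|\varsigma(w)-\varsigma(s_t)|\lesssim\zeta$. Also $|w-s_t|\lesssim\zeta=\oo(1)$. By \eqref{abh} it follows that $\|\Pi(w)-\Pi_t\|\lesssim\zeta$ and $\im m_c(z)\le|m_c(z)-m_c(s_t^2)|\lesssim\zeta$. Now apply Theorem \ref{thm_local}, using $\im z\sim\eta$ and $\sqrt{\zeta/(n\eta)}\le\zeta+1/(n\eta)$.
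\end{proof}

\subsection{The counting formula}

The next proposition is deterministic. With Theorem \ref{thm_tail} in mind, we state it for general perturbations $\cX=X+F_1$ and $\cY=Y+F_2$. Choose a factorization
\[
F:=\diag(F_1,F_2)=V_1V_2^\top
\]
in which $V_1$ and $V_2$ are real and have $k$ columns, and put
\[
V:=\diag(V_1,V_2),\qquad \fd:=\left\|\binom{F_1}{F_2}\binom{F_1}{F_2}^{\!\top}-\binom AB\binom AB^{\!\top}\right\|,\qquad \gap(t):=\min_{1\le i\le r+1}|t-t_i|.
\]

\begin{proposition}\label{prop_count}
Suppose $X$ and $Y$ have full row rank and $\|V\|\le K$.
\begin{itemize}
\item[(i)] There is $c>0$, depending only on $K$ and $\tau$, with the following property. If $t\in[t_c,1)$, $s$ is $\eta$-separated and
\begin{equation}\label{hyp}
\|V^\top(G(s+\ii\eta)-\Pi_t)V\|+\fd<c\,\gap(t),
\end{equation}
then $\cX$ and $\cY$ have full row rank and $\wt N(s)=N(s)+\#\{i:t_i>t\}$.
\item[(ii)] If $\cX$ and $\cY$ have full row rank, then $\wt\lambda_{i+k}\le\lambda_i$ and $\lambda_{i+k}\le\wt\lambda_i$ for $1\le i\le q-k$.
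\end{itemize}
\end{proposition}

\begin{proof}
Write $J:=J_k=J^{-1}$. For an invertible real symmetric matrix $\mathcal H$, put
\[
\wt{\mathcal H}:=\mathcal H+VJV^\top=\mathcal H+\begin{pmatrix}0&F\\F^\top&0\end{pmatrix},\qquad M[\mathcal H]:=J+V^\top\mathcal H^{-1}V.
\]
Eliminating either diagonal block shows that $\left(\begin{smallmatrix}\mathcal H&V\\V^\top&-J\end{smallmatrix}\right)$ is congruent both to $\diag(\mathcal H,-M[\mathcal H])$ and to $\diag(\wt{\mathcal H},-J)$. Therefore
\begin{equation}\label{hayns}
\nu_-(M[\mathcal H])-k=\nu_+(\wt{\mathcal H})-\nu_+(\mathcal H).
\end{equation}
Moreover $M[\mathcal H]$ is invertible exactly when $\wt{\mathcal H}$ is, and then
\begin{equation}\label{wood}
M[\mathcal H]^{-1}=J-JV^\top\wt{\mathcal H}^{-1}VJ.
\end{equation}
We apply these identities once to the sample and once to the population.

\medskip\noindent\textbf{Step 1: the sample.}
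Let $s\in(0,1)$ differ from all $\rho_i$. Take $\mathcal H=H(s)$ and write $M:=M[H(s)]$. Then $\wt{\mathcal H}$ is the linearization of $(\cX,\cY)$. Its upper left block vanishes, so if it is invertible then $\cX$ and $\cY$ have full row rank. Whenever they have full row rank, \eqref{inertiaH} and \eqref{hayns} give
\begin{equation}\label{sample}
\nu_-(M)-k=\wt N(s)-N(s).
\end{equation}
Since $M$ has size $2k$, we get $|\wt N(s)-N(s)|\le k$ for all such $s$. This proves (ii).

\medskip\noindent\textbf{Step 2: the population.}
Let $D$ and $Q$ be as in \eqref{Pi} at $w=s_t$. The matrix $Q$ is invertible because $ab-h^2=(t-1)h^2\ne0$. Take $\mathcal H=\Pi_t^{-1}=\diag(-D,Q^{-1})$ and write $M_0:=M[\Pi_t^{-1}]$. By \eqref{blockin} and \eqref{hayns}, $\nu_-(M_0)-k=\nu_-(T)$, where
\[
T=\begin{pmatrix}a(I+F_1F_1^\top)&hF_1F_2^\top\\hF_2F_1^\top&b(I+F_2F_2^\top)\end{pmatrix}=T_0+\OO(\fd),\qquad T_0:=\begin{pmatrix}a\Sigma_{xx}&h\Sigma_{xy}\\h\Sigma_{xy}^\top&b\Sigma_{yy}\end{pmatrix}.
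\]
The matrix $T_0$ has the form \eqref{pencil} with $w=\sqrt t$, $S_1=a\Sigma_{xx}/\sqrt t$ and $S_2=b\Sigma_{yy}/\sqrt t$. Since $ab=th^2$, the corresponding $C$ is $\Sigma_{xx}^{-1/2}\Sigma_{xy}\Sigma_{yy}^{-1/2}$, with singular values $\sqrt{t_i}$. Also $S_1$ and $S_2$ are bounded below by a positive constant. Hence $\nu_-(T_0)=\#\{i:t_i>t\}$ and $\|T_0^{-1}\|\lesssim1/\gap(t)$. For $c$ small, \eqref{hyp} and Weyl's inequality give the same two statements for $T$. Using \eqref{blockinv} and \eqref{wood}, we conclude that
\begin{equation}\label{population}
\nu_-(M_0)-k=\#\{i:t_i>t\},\qquad \|M_0^{-1}\|\lesssim1/\gap(t).
\end{equation}
The implied constants depend only on $K$ and $\tau$.

\medskip\noindent\textbf{Step 3: comparison.}
We have $M-M_0=V^\top(G(s)-\Pi_t)V$, so Lemma \ref{lem_real}\,(i) gives $\|M-M_0\|<2c\,\gap(t)$. For $c$ small this is less than $\|M_0^{-1}\|^{-1}$. Hence $M$ is invertible and $\nu_-(M)=\nu_-(M_0)$. By Step 1, $\cX$ and $\cY$ have full row rank, and (i) follows from \eqref{sample} and \eqref{population}.
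\end{proof}

For our model, take $V_1=\diag(A,B)$ and $V_2=\diag(Z^\top,Z^\top)$, so that $k=2r$. Under Assumption \ref{assm_supp} we have $\fd\prec\psi_n$, and $\|V\|\lesssim1$ with high probability. Condition on $Z$ and apply Lemma \ref{lem_local} to the $4r$ columns of $V$. Together with \eqref{smin} and Proposition \ref{prop_count}, this gives the following.

\begin{corollary}\label{cor_count}
Suppose Assumption \ref{assm_supp} holds. Let $\e$, $t$, $w=s+\ii\eta$ and $\zeta$ be as in Lemma \ref{lem_local}, and suppose that
\[
\chi_n+\frac1{n\eta}+\zeta\lesssim n^{-\e}\gap(t).
\]
Then the following holds with high probability: if $s$ is $\eta$-separated, then $\cX$ and $\cY$ have full row rank and \eqref{count} holds.
\end{corollary}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Fix $i$ and a small $\e>0$. Write $\Delta:=\Delta_i$ and
\[
\omega:=n^\e\big[\chi_n+n^{-1/2}(\Delta+n^{-1/3})^{-1/2}\big]=\oo(1).
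\]
We have $\Delta+\omega\ge n^{-1/3+\e/2}$, because $\Delta\le n^{-1/3+\e/2}$ implies $\omega\gtrsim n^{-1/3+3\e/4}$.

\medskip\noindent\textbf{Step 1: test points.}
Let $t\in(t_c,1)$ be deterministic, with $t-t_c\sim\Delta+\omega$ and $\gap(t)\gtrsim\omega$. Take $s=s_t$ and $\eta=\sqrt{(t-t_c)/n}$. By \eqref{theta},
\[
s_t-\sqrt{\lambda_+}\sim(t-t_c)^2\gtrsim n^{-2/3+\e},\qquad \frac{\eta}{(t-t_c)^2}=\frac1{\sqrt{n(t-t_c)^3}}=\oo(1).
\]
So \eqref{rigidity} shows that, with high probability, $s_t$ is $\eta$-separated and $N(s_t)=0$. Moreover $\zeta\le\eta/(t-t_c)$, so
\[
\chi_n+\frac1{n\eta}+\zeta\le\chi_n+\frac2{\sqrt{n(t-t_c)}}\lesssim n^{-\e}\omega.
\]
By Corollary \ref{cor_count}, with high probability $\cX$ and $\cY$ have full row rank and
\begin{equation}\label{outcount}
\#\{j:\wt\lambda_j>\theta(t)\}=\#\{j:t_j>t\}.
\end{equation}
Such points $t$ are easy to find. The $t_j$ take at most $r+1$ values, so every interval of length $\omega$ contains a point with $\gap(t)\ge\omega/(2r+4)$.

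\medskip\noindent\textbf{Step 2: the upper bound.}
Choose such a point $t^+\in[t_c+\Delta+\omega,\,t_c+\Delta+2\omega]$. Since $t^+>t_i$, the right side of \eqref{outcount} is at most $i-1$. Thus, with high probability,
\[
\wt\lambda_i\le\theta(t^+)\le\theta_i+C\omega(\Delta+\omega).
\]

\medskip\noindent\textbf{Step 3: the lower bound.}
If $\Delta\ge4\omega$, choose such a point $t^-\in[t_i-2\omega,\,t_i-\omega]$. The right side of \eqref{outcount} is now at least $i$, so with high probability
\[
\wt\lambda_i>\theta(t^-)\ge\theta_i-C\omega\Delta.
\]
In every case, Proposition \ref{prop_count}\,(ii) and \eqref{rigidity} give, with high probability,
\begin{equation}\label{lower}
\wt\lambda_i\ge\lambda_{i+2r}>\lambda_+-n^{-2/3+\e}.
\end{equation}
This suffices when $\Delta<4\omega$, since then $\theta_i-\lambda_+\lesssim\Delta^2\lesssim\omega\Delta$.

\medskip
Finally,
\[
\omega(\Delta+\omega)\lesssim n^{2\e}\big(\chi_n\Delta+n^{-1/2}\Delta^{1/2}+\chi_n^2+n^{-2/3}\big),
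\]
and $\e$ is arbitrarily small, so \eqref{unified} follows. If $i\le r_+$, then $\Delta\ge\chi_n+n^{-1/3}$, so the first two terms in \eqref{unified} dominate. This is \eqref{outlier}. If $i>r_+$, then $\Delta<\chi_n+n^{-1/3}$, so both $\theta_i-\lambda_+$ and the right side of \eqref{unified} are $\OO(\chi_n^2+n^{-2/3})$. Together with \eqref{lower}, this gives \eqref{edge}. \qed

\appendix

\section{Proof of Theorem \ref{thm_stick}}\label{sec_stick}

Rigidity and the pigeonhole principle provide test points next to each null CCC. We take them from a deterministic grid, so that the local law applies by a union bound.

\begin{lemma}\label{lem_grid}
Suppose Assumption \ref{assm_supp}\,(i) holds, and fix $\e,\delta\in(0,1)$. Let $i\le(1-\delta)q$, and let $0<\eta\le n^{-\e}\ell_i$ be deterministic. With high probability there are $\eta$-separated points $s^\pm\in\eta\Z$ such that
\[
\rho_i-n^\e\eta\le s^-<\rho_i<s^+\le\rho_i+n^\e\eta,\qquad |s^\pm-\sqrt{\lambda_+}|\le n^\e(i/n)^{2/3}.
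\]
\end{lemma}

\begin{proof}
Let $m:=\lceil n^{\e/2}\rceil$. By \eqref{spacing}, $\gamma_i-\gamma_{i+m}\gtrsim m\ell_{i+m}\gtrsim m^{2/3}\ell_i$. So \eqref{rigidity} gives $\rho_i-\rho_{i+m}>2\ell_i$ with high probability. If $i>m$, the same bound with $i-m$ in place of $i$ gives $\rho_{i-m}-\rho_i>2\ell_{i-m}\ge2\ell_i$. Hence at most $2m$ of the $\rho_j$ lie within $2\ell_i$ of $\rho_i$.

Each of these is at distance less than $\eta$ from at most two grid points. Each of the intervals $[\rho_i-n^\e\eta,\rho_i)$ and $(\rho_i,\rho_i+n^\e\eta]$ has length at most $\ell_i$ and contains at least $n^\e-1>4m$ grid points. By \eqref{spacing} and \eqref{rigidity}, with high probability both intervals stay away from $0$ and $1$ and lie within $n^\e(i/n)^{2/3}$ of $\sqrt{\lambda_+}$. So each contains a point with the required properties.
\end{proof}

These points satisfy $N(s^-)\ge i>N(s^+)$. Consequently,
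\begin{equation}\label{trap}
\wt N(s^\pm)=N(s^\pm)+r_+\ \Longrightarrow\ s^-<\wt\rho_{i+r_+}\le s^+\ \Longrightarrow\ |\wt\lambda_{i+r_+}-\lambda_i|\le2n^\e\eta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_stick}]
Fix a small $\e\in(0,\e_0/2)$ and put $\eta:=n^\e/(n\alpha_+)\ge n^{-1+\e}$. It suffices to show that $|\wt\lambda_{i+r_+}-\lambda_i|\prec n^\e\eta$.

\medskip\noindent\textbf{Case 1: $\ell_i\le n^\e\eta$.}
If $i>2r$, then Proposition \ref{prop_count}\,(ii) gives $\lambda_{i+3r}\le\wt\lambda_{i+r_+}\le\lambda_{i-2r}$. By \eqref{spacing} and \eqref{rigidity}, $|\wt\lambda_{i+r_+}-\lambda_i|\prec\ell_i$. If $i\le2r$, then the case assumption implies $\alpha_+\lesssim n^{-1/3+2\e}$, so $\chi_n\le n^{-\e_0}\alpha_+\lesssim n^{-1/3}$. Now \eqref{edge} and \eqref{rigidity} give $|\wt\lambda_{i+r_+}-\lambda_i|\prec n^{-2/3}\sim\ell_i$.

\medskip\noindent\textbf{Case 2: $\ell_i>n^\e\eta$.}
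Equivalently, $(i/n)^{1/3}<n^{-2\e}\alpha_+$. Together with $\chi_n\le n^{-\e_0}\alpha_+$, this gives $\alpha_+>n^{-1/3}+\chi_n$, so $r_+=\#\{j:t_j>t_c\}$. We use Corollary \ref{cor_count} with $t=t_c$, for which $s_t=\sqrt{\lambda_+}$ and $\gap(t)=\min\{\alpha_+,t_c\}\sim\alpha_+$.

Let $s\in\eta\Z$ satisfy $|s-\sqrt{\lambda_+}|\le n^\e(i/n)^{2/3}$. Since $\eta\le\ell_i\le(i/n)^{2/3}$,
\[
\zeta^2=|s+\ii\eta-\sqrt{\lambda_+}|\le2n^{-3\e}\alpha_+^2,\qquad\text{so}\qquad \chi_n+\frac1{n\eta}+\zeta\lesssim n^{-\e}\alpha_+.
\]
There are at most $n$ such points $s$. Hence, with high probability, $\wt N(s)=N(s)+r_+$ at all of them that are $\eta$-separated. Lemma \ref{lem_grid} and \eqref{trap} complete the proof.
\end{proof}

\section{Proof of Corollary \ref{cor_moment}}

Fix a small $\e>0$, and put $L:=n^\e\phi_n$ and $L':=n^\e\psi_n$. Set to zero the entries of $X$ and $Y$ of modulus larger than $L$, and those of $Z$ of modulus larger than $L'$. For an entry $x$ of $X$ or $Y$, an entry $z$ of $Z$ and $j=0,1,2$, the moment bounds give
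\[
\E\big[|x|^j\mathbf 1(|x|>L)\big]\lesssim L^jn^{-2-\kappa\e},\qquad \E\big[|z|^j\mathbf 1(|z|>L')\big]\lesssim(L')^jn^{-1-\kappa'\e}.
\]
By the case $j=0$, no entry is changed with probability $1-\oo(1)$. By the cases $j=1,2$ and \eqref{bernstein}, the truncated matrices satisfy Assumption \ref{assm_supp} with $(L,L')$ in place of $(\phi_n,\psi_n)$, for a smaller $\tau$.

The first assertion now follows from \eqref{unified}, since $\Delta_i\ge\chi_n+n^{-1/3}$ and $\e$ is arbitrarily small. For the second, take $\e<\e_0$. Then $r_+=\#\{i:t_i>t_c\}$ for both choices of parameters. Theorem \ref{thm_stick} gives $|\wt\lambda_{i+r_+}-\lambda_i|\prec n^{-2/3-\e_0}$ for the truncated matrices, and \eqref{TW} follows from \eqref{TWnull}. \qed

\section{Proof of Theorem \ref{thm_tail}}\label{sec_tail}

Fix $\e\in(0,1/30)$ and put $\eta:=n^{-1+9\e}$.

\medskip\noindent\textbf{Step 1: moving the large entries into the perturbation.}
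Call an entry of $X$ or $Y$ \emph{large} if its modulus exceeds $n^{-\e}$. By \eqref{tail}, a given entry is large with probability at most $n^{-2+4\e}$. So with probability $1-\OO(n^{-1+8\e})$, no row or column of $W$ contains two large entries. By \eqref{tail} and a union bound, the largest modulus of an entry of $W$ tends to $0$ in probability.

Form $X^\circ$ and $Y^\circ$ by replacing each large entry with an independent sample from its law conditioned on not being large. Each of these matrices has i.i.d.\ entries, and $(X^\circ,Y^\circ,Z)$ is independent of the positions of the large entries. By the previous paragraph, $\|X-X^\circ\|+\|Y-Y^\circ\|\to0$ in probability.

Write $X^\circ=\sigma X'+\mu\mathbf 1_p\mathbf 1_n^\top$, where the entries of $X'$ have mean $0$ and variance $1/n$, and $\mathbf 1_p,\mathbf 1_n$ are vectors of ones. Integrating the tail bound \eqref{tail} gives
\[
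\sigma\to1,\qquad |\mu|\lesssim n^{-2+3\e},\qquad \E|x'_{11}|^3\lesssim n^{-3/2},\qquad \E|x'_{11}|^4\lesssim n^{-2}\log n.
\]
Define $Y'$ likewise. Then $(X',Y')$ satisfies Assumption \ref{assm_supp}\,(i) with $\phi_n=n^{-\e}$. From now on $H$, $G$, $N$, $\rho_i$, $\lambda_i$ and separation all refer to $(X',Y')$. We have
\[
\sigma^{-1}\cX=X'+F_1,\qquad F_1:=\sigma^{-1}\big[AZ+\mu\mathbf 1_p\mathbf 1_n^\top+(X-X^\circ)\big],
\]
and we define $F_2$ from $\cY$ in the same way. The scalar factors do not change the sample CCCs. By the law of large numbers, $ZZ^\top\to I_r$ in probability. Hence $\|F_1-AZ\|$, $\|F_2-BZ\|$ and $\fd$ all tend to $0$ in probability.

Factor $\diag(F_1,F_2)=V_1V_2^\top$ using $2r$ rank one terms for the signal, two for the means, and one for each large entry. The columns of $V$ are then of two kinds.
\begin{itemize}
\item The signal and the means give a family $\cB$ of $4r+4$ vectors. They depend only on $Z$ and have bounded norms when $\|Z\|\le2$.
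\item A large entry at position $(j,l)$ of $H$ gives multiples of the coordinate vectors $e_j$ and $e_l$. Let $\cT$ be the set of indices that arise in this way. With probability $1-\oo(1)$, each index arises once and the multipliers have modulus at most $1$.
\end{itemize}
In particular $\|V\|\lesssim1$ with probability $1-\oo(1)$. The set $\cT$ is independent of $(X',Y',Z)$. Two distinct indices can enter $\cT$ either through one large entry or through two, so for $j\ne l$,
\begin{equation}\label{probT}
\P(j\in\cT)\le n^{-1+4\e},\qquad \P(j,l\in\cT)\le n^{-2+4\e}+n^{-2+8\e}.
\end{equation}

\medskip\noindent\textbf{Step 2: the counting formula.}
Let $t\ge t_c$ be deterministic, with $1-t\gtrsim1$ and $\gap(t)\gtrsim1$. Let $s$ be a function of $(X',Y')$ such that, with high probability, $s\in\eta\Z\cup\{s_t\}$, $|s-s_t|\le n^{-1/2}$ and $s$ is $\eta$-separated. We claim that \eqref{count} holds with probability $1-\oo(1)$.

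Put $\Gamma:=G(s+\ii\eta)-\Pi_t$. Apply Lemma \ref{lem_local} conditionally on $Z$, with a union bound over the vectors below and the possible values of $s$. Then apply Lemma \ref{lem_real}\,(ii) and \eqref{smin}. We obtain an event of probability $1-\oo(1)$, determined by $(X',Y',Z)$, on which
\begin{equation}\label{Gamma}
|u^\top\Gamma v|\le n^{-\e/2},\qquad \|\Gamma v\|^2\lesssim\eta^{-1}\qquad\text{for all }u,v\in\cB\cup\{e_1,\dots,e_{p+q+2n}\}.
\end{equation}
On this event, averaging over $\cT$ with \eqref{probT} gives
\[
\E\bigg[\sum_{v\in\cB}\sum_{j\in\cT}|e_j^\top\Gamma v|^2+\sum_{j,l\in\cT,\ j\ne l}|\Gamma_{jl}|^2\ \bigg|\ X',Y',Z\bigg]\lesssim\frac{n^{-1+4\e}+n\cdot n^{-2+8\e}}{\eta}\lesssim n^{-\e}.
\]
Now split the symmetric matrix $V^\top\Gamma V$ into its $\cB\times\cB$ block, the rest of its diagonal, and a remainder. The first two parts have norm $\OO(n^{-\e/2})$ by \eqref{Gamma}. The Frobenius norm of the remainder tends to $0$ in probability, by the last display and Markov's inequality. So \eqref{hyp} holds with probability $1-\oo(1)$. Since the constant in Proposition \ref{prop_count} does not depend on $k$, the claim follows.

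\medskip\noindent\textbf{Step 3: test points.}
Let $i\le r_+$ and let $\omega>0$ be a small constant. As in Section \ref{sec_main}, choose $t^-\in[t_i-2\omega,t_i-\omega]$ and $t^+\in[t_i+\omega,t_i+2\omega]$ with $\gap(t^\pm)\gtrsim1$. By \eqref{rigidity}, with high probability the points $s_{t^\pm}$ are $\eta$-separated and $N(s_{t^\pm})=0$. Step 2 then gives $\theta(t^-)<\wt\lambda_i\le\theta(t^+)$ with probability $1-\oo(1)$. Since $\omega$ is arbitrary, $\wt\lambda_i-\theta_i\to0$ in probability.

Next fix any $i\ge1$. As $\e<1/30$, we have $\eta\le n^{-\e}\ell_i$. The points $s^\pm$ of Lemma \ref{lem_grid} are therefore available, and they satisfy the conditions of Step 2 with $t=t_c$. By \eqref{trap}, with probability $1-\oo(1)$,
\[
|\wt\lambda_{i+r_+}-\lambda_i|\le2n^{-1+10\e}=\oo(n^{-2/3}).
\]
Now \eqref{TW} follows from \eqref{TWnull} for $(X',Y')$. \qed

\end{document}
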